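\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{enumitem}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Gap}{\mathbf{Gap}}
\newcommand{\IS}{\mathrm{IS}}
\allowdisplaybreaks

\title{A Tight $3/4$-Approximation for Assortment Optimization\\ Under the Multivariate MNL Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the approximability of uncapacitated assortment optimization under the two-category multivariate MNL model with additive prices and arbitrary bundle utilities. Chen, Li, Li, Zhao and Zhou (2022) gave a $0.74$-approximation algorithm, placed the integrality gap of their linear programming relaxation between $0.74$ and $0.75$, and proved strong NP-hardness. We give a deterministic, strongly polynomial $3/4$-approximation algorithm, which shows that the integrality gap is exactly $3/4$. We then prove that every ratio $3/4+\varepsilon$ is NP-hard to achieve, even with three distinct prices. The reduction starts from the independent set gap that Khot and Regev obtained under the Unique Games Conjecture and that a 2026 preprint of OpenAI proves unconditionally. It turns any integrality gap instance into a matching hardness result, so the relaxation also determines the approximability for every restricted menu of prices. Finally, the optimal ratio stays $3/4$ when bundles may be discounted, and it becomes $2/3$ when stand-alone prices are arbitrary.
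\end{abstract}

\section{Introduction}\label{sec:intro}

In assortment optimization, a retailer decides which products to offer so as to earn the largest expected revenue from a customer who chooses among them. The classical theory lets the customer buy one product. Many purchases, however, involve two categories at once. A customer who shops for a camera and a lens evaluates the pair, so the demand for a lens depends on which cameras are on display. Adding a product to one category then creates a new bundle with every offered product of the other. Some of these bundles raise the revenue, while others draw demand away from more expensive options.

The Multivariate MNL (MVMNL) model describes this behavior by giving each bundle its own preference weight. \citet{chen2022} studied the version with two categories, arbitrary weights and additive prices, which they called the \emph{base model}. Their main result is a $0.74$-approximation algorithm that rounds a linear programming (LP) relaxation. They also showed that the integrality gap of the relaxation is at most $0.75$ and that the problem is strongly NP-hard. This leaves two questions. The first is the exact value of the integrality gap. The second is whether other methods can beat the LP. Strong NP-hardness does not even exclude a polynomial-time approximation scheme, and for related quadratic problems such as \textsc{Max-DiCut}, semidefinite programming does much better than linear programming.

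We answer both questions. The integrality gap is $3/4$, a simple algorithm attains it, and no polynomial-time algorithm attains a larger constant unless $\mathrm{P}=\mathrm{NP}$.

\subsection{Technical challenges and contributions}

\textbf{A $3/4$-approximation algorithm.}
The LP has an optimal solution with entries in $\{0,\frac12,1\}$. The difficulty in rounding it is that a cheap bundle avoided by the LP may have a huge weight, so that offering it with any fixed probability ruins the analysis. We keep a half-valued product if its price exceeds a cutoff, where the cutoffs of the two categories add up to $3/4$ of the LP value. We exhibit one distribution of the cutoff, made of two atoms and a uniform part, under which a single linear inequality holds for every bundle. Summing these inequalities gives the ratio $3/4$ with no $\varepsilon$ loss (Theorem~\ref{thm:alg}). The algorithm needs only minimum cuts and one sweep over the prices.

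\textbf{Matching hardness of approximation.}
We show that a ratio of $3/4+\varepsilon$ is NP-hard for every $\varepsilon>0$ (Theorem~\ref{thm:hard}). The proof places a copy of an integrality gap instance at each vertex of a graph and moves the cheap bundles avoided by the LP onto the edges. An independent set of density near $1/2$ then realizes the half-integral solution as a true assortment. If all independent sets are small, almost every copy is held to its integral optimum. The construction works for every integrality gap instance (Theorem~\ref{thm:transfer}). Its only external input is the hardness of independent set stated in Fact~\ref{fact:IS}.

\textbf{Extensions to other price structures.}
When prices must come from a prescribed menu, the best ratio equals the integrality gap for that menu (Theorem~\ref{thm:menu}). The ratio $3/4$ survives percentage and fixed discounts on bundles, and the optimal ratio is exactly $2/3$ when stand-alone prices are unrelated to bundle prices (Theorem~\ref{thm:standalone}). With non-additive bundle prices or with three categories, the problem is as hard to approximate as independent set (Theorem~\ref{thm:general}).

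\subsection{Notations and Terminologies}
We write $a^+=\max\{a,0\}$, and $A_+=A\cup\{0\}$ for a set $A$ of products. All input data are rational. An array is \emph{half-integral} if its entries lie in $\{0,\frac12,1\}$. An $\alpha$-approximation algorithm runs in polynomial time and returns an assortment that earns at least $\alpha$ times the optimal revenue. Graphs are simple and undirected, and the \emph{density} of a vertex set $T\subseteq V$ is $|T|/|V|$.

Section~\ref{sec:LR} discusses earlier work. Section~\ref{sec:model} defines the problem and states the hardness result. Section~\ref{sec:LP} presents the algorithm and the passage from integrality gaps to hardness. Section~\ref{sec:ext} treats the extensions. The reduction itself is in Appendix~\ref{app:transfer}, and the minimum cut method for the LP is in Appendix~\ref{app:cut}.

\section{Literature review}\label{sec:LR}
We first discuss assortment optimization with multiple purchases, and then the tools from optimization and complexity theory that we use.

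Under the single-purchase MNL model, an optimal assortment consists of all products above a price cutoff \citep{talluri2004}. Multivariate logit models come from the analysis of market baskets \citep{russell2000}, and their assortment problems are harder. \citet{tulabandhula2023} prove NP-hardness when customers buy at most two products from one category. \citet{jasin2024} give a fully polynomial-time approximation scheme when the interaction between products depends only on their categories. \citet{he2026} develop exact integer programming formulations for arbitrary families of bundles. They also show that this general problem is NP-hard to approximate within a factor $n^{1-\varepsilon}$, where $n$ is the number of products. \citet{elhousni2025} propose a different, Markovian model of cross-category purchases.

The closest work is \citet{chen2022}, whose ratio $0.74$ is, to our knowledge, the best one proved for the base model. We take from them the LP, its half-integrality, and the idea of pairing a high price cutoff in one category with a low cutoff in the other. They use $K$ pairs of cutoffs and bound the ratio through dual multipliers, obtaining $(5+\sqrt5)/10$ for $K=4$ and, after a grid search, $0.74$ for $K=6$. Our distribution is a continuous counterpart of their multipliers, and it is optimal. They also give a scheme that comes within $\varepsilon$ of the integrality gap, whatever its value, in time exponential in $1/\varepsilon$. We reuse that scheme in Section~\ref{subsec:menu}.

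Half-integrality of relaxations of this kind is classical \citep{padberg1989}, as is their solution by network flows \citep{hammer1984}. That integrality gaps can be converted into hardness results under the Unique Games Conjecture was shown by \citet{raghavendra2008} for semidefinite relaxations of constraint satisfaction problems. \citet{kumar2011} did the same for LP relaxations of covering and packing problems with strict constraints. Theorem~\ref{thm:transfer} is in the spirit of the latter result. It concerns a ratio of quadratic functions, and it uses the independent set gap of \citet{khot2008} and \citet{openaiVC} as a black box.

\section{Choice Model and Assortment Optimization Problem}\label{sec:model}
The two categories are $\N=\{1,\dots,n\}$ and $\M=\{1,\dots,m\}$, with prices $p_i\ge0$ for $i\in\N$ and $q_j\ge 0$ for $j\in\M$. The index $0$ stands for buying nothing from a category, and $p_0=q_0=0$. An \emph{option} is a pair $(i,j)\in\N_+\times\M_+$, and it is a \emph{bundle} if $i,j\neq0$. Option $(i,j)$ has a preference weight $u_{ij}\geq0$, with $u_{00}=1$, and a price
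\[
r_{ij}=p_i+q_j .
\]
An assortment $(A,B)$, where $A\subseteq\N$ and $B\subseteq\M$, offers the options in $A_+\times B_+$. The customer picks one of them with probability proportional to its weight. The retailer's problem is
\begin{equation}\label{prob:IP}
\pi^*=\max_{A\subseteq\N,\,B\subseteq\M}\pi(A,B),\qquad
\pi(A,B)=\frac{\sum_{(i,j)\in A_+\times B_+}u_{ij}r_{ij}}{\sum_{(i,j)\in A_+\times B_+}u_{ij}} .
\end{equation}
We write $\pi^*_\I$ when the instance $\I$ needs to be named. Let $D(A,B)\geq1$ be the denominator in \eqref{prob:IP}. For a target revenue $t$, define the \emph{surplus}
\begin{equation}\label{eq:surplus}
F_t(A,B)=\sum_{(i,j)\in A_+\times B_+}u_{ij}(r_{ij}-t)=D(A,B)\,\bigl(\pi(A,B)-t\bigr).
\end{equation}
It has the same sign as $\pi(A,B)-t$.

Our hardness results start from the following problem.

\begin{definition}
For $c\in(0,\frac12]$, let $\IS(c)$ be this statement: for every fixed $\delta\in(0,c/2)$, it is NP-hard to distinguish graphs that have an independent set of density at least $c-\delta$ from graphs in which every independent set has density at most $\delta$.
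\end{definition}

\begin{fact}[\citealp{openaiVC}]\label{fact:IS}
For every fixed integer $\ell\ge4$, there is a deterministic polynomial-time reduction from \textup{3SAT} to unweighted graphs $G=(V,E)$ with the following property. The minimum vertex cover has size less than $(\frac12+\frac1\ell)|V|$ if the formula is satisfiable, and more than $(1-\frac1\ell)|V|$ otherwise. Taking complements, $\IS(\frac12)$ holds.
\end{fact}

\citet{khot2008} had derived $\IS(\frac12)$ from the Unique Games Conjecture, so it also follows from the proof of that conjecture in \citet{openaiUG}. Both 2026 papers are preprints, accompanied by Lean formalizations. Remark~\ref{rem:2to2} records what our reduction gives without them. None of our algorithms or integrality gaps depends on Fact~\ref{fact:IS}.

\begin{theorem}\label{thm:hard}
For every $\varepsilon\in(0,\frac14]$, it is NP-hard to approximate problem \eqref{prob:IP} within $\frac34+\varepsilon$. This holds even if all product prices lie in $\{0,1,H\}$ for an integer $H$ that depends only on $\varepsilon$.
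\end{theorem}

The proof uses the LP relaxation and is given in Section~\ref{subsec:transfer}.

\section{A $3/4$-Approximation Algorithm Based on the LP Relaxation}\label{sec:LP}
We begin with the relaxation and a family of gap instances. Section~\ref{subsec:round} gives the rounding algorithm, and Section~\ref{subsec:transfer} shows that it is optimal.

For an array $z\in[0,1]^{\N_+\times\M_+}$, write $x_i=z_{i0}$ and $y_j=z_{0j}$. We call these the \emph{values} of the products. Let $\Z$ be the set of such arrays that satisfy $z_{00}=1$ and
\begin{equation}\label{eq:mccormick}
(x_i+y_j-1)^+\le z_{ij}\le\min\{x_i,y_j\}\qquad\text{for all }(i,j)\in\N_+\times\M_+ .
\end{equation}
In particular $x_0=y_0=1$. The indicator of $A_+\times B_+$ lies in $\Z$, so $\pi^*$ is at most
\begin{equation}\label{prob:LP}
r^*=\max_{z\in\Z}R(z),\qquad R(z)=\frac{\sum_{i,j}u_{ij}r_{ij}z_{ij}}{\sum_{i,j}u_{ij}z_{ij}},
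\end{equation}
where the sums run over all options. Multiplying the variables by $1/\sum_{i,j}u_{ij}z_{ij}$ turns \eqref{prob:LP} into the linear program of \citet{chen2022}, so we call it the LP. Its integrality gap $\Gap$ is the infimum of $\pi^*/r^*$ over all instances with $r^*>0$. If $r^*=0$, every assortment is optimal, and we ignore this case from now on.

\begin{lemma}\label{lem:half}
For arbitrary nonnegative option prices $r_{ij}$, problem \eqref{prob:LP} has a half-integral optimal solution, and one can be found in strongly polynomial time.
\end{lemma}

Half-integrality is Lemma~2 of \citet{chen2022}. Appendix~\ref{app:cut} gives a proof by standard methods that also yields the running time.

For a half-integral $z\in\Z$ and $c\in[0,1]$, let $z^c$ be the array obtained from $z$ by replacing each entry $\frac12$ with $c$. Thus $z^{1/2}=z$. The case $k=2$ of the next construction is essentially the instance in Theorem~3 of \citet{chen2022}.

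\begin{lemma}\label{lem:instances}
Fix an integer $k\geq1$ and $c\in(0,\frac12]$. For each integer $H>k$ there are an instance $\I_{k,H}$ with product prices in $\{0,1,\dots,k,H\}$ and a half-integral $z\in\Z$ such that
\[
\limsup_{H\to\infty}\frac{\pi^*_{\I_{k,H}}}{R(z^c)}\le\frac{k^2+1/c}{k^2+k+2}.
\]
\end{lemma}

\begin{proof}
Category 1 has products $a_0,\dots,a_{k+1}$ with prices $0,1,\dots,k,H$. Category 2 has products $b_0,\dots,b_{k+1}$ with prices $H,k,\dots,1,0$. The \emph{diagonal} bundle $(a_g,b_g)$ has price $k+1$ for $1\le g\le k$, and we give it weight $k$. For $g\in\{0,k+1\}$ it has price $H$, and we give it weight $k/(H-k)$. For $g<h$, the \emph{heavy} bundle $(a_g,b_h)$ has price $g+k+1-h\le k$, and we give it weight $H$. All other weights are zero, except $u_{00}=1$.

In the surplus $F_k$, the no-purchase option contributes $-k$, each offered diagonal bundle contributes $k$, and heavy bundles contribute at most $0$. So an assortment with at most one diagonal bundle earns at most $k$. An assortment with two diagonal bundles offers a heavy bundle. It then has $D\ge H$ and $F_k\le k(k+1)$. By \eqref{eq:surplus}, $\pi^*\le k+k(k+1)/H$.

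Let $z$ equal $\frac12$ on all single products and all diagonal bundles, and $0$ on the other bundles. Then $z\in\Z$, and as $H\to\infty$,
\[
R(z^c)=\frac{c\,\bigl(k^2(k+1)+2kH/(H-k)\bigr)}{1+c\,\bigl(k^2+2k/(H-k)\bigr)}\longrightarrow k\cdot\frac{k^2+k+2}{k^2+1/c}.\qedhere
\]
\end{proof}

With $c=\frac12$ and $k=1$ or $k=2$, we recover the known bound $\Gap\le\frac34$.

\subsection{Rounding with a Sliding Cutoff}\label{subsec:round}
The argument has three steps. We define a one-parameter family of assortments, choose a distribution on the parameter, and compare the expected surplus with the LP one option at a time.

\subsubsection*{Step I: rounding.}
Let $z$ be a half-integral optimal solution of \eqref{prob:LP}. Rescale all prices so that $r^*=4$. The goal is then an assortment with revenue at least $3$. For $\theta\in[0,3]$, let
\begin{equation}\label{eq:candidates}
\begin{aligned}
A_\theta&=\{i\in\N: x_i=1\}\cup\{i\in\N: x_i=\tfrac12,\ p_i\ge\theta\},\\
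B_\theta&=\{j\in\M: y_j=1\}\cup\{j\in\M: y_j=\tfrac12,\ q_j\ge3-\theta\}.
\end{aligned}
\end{equation}

\begin{algorithm}[ht]
\SetKwInOut{Input}{Input}
\SetKwInOut{Output}{Output}
\Input{weights $u_{ij}$ and prices $p_i,q_j$}
Compute $r^*$ and a half-integral optimal solution $z$ of \eqref{prob:LP}\\
Multiply all prices by $4/r^*$\\
Evaluate every distinct assortment $(A_\theta,B_\theta)$, $\theta\in[0,3]$\\
\Output{the evaluated assortment with the highest revenue}
\caption{Sliding cutoff}\label{alg:main}
\end{algorithm}

As $\theta$ increases, $A_\theta$ shrinks and $B_\theta$ grows. Changes occur only at the points $p_i$ and $3-q_j$. It is therefore enough to evaluate those of these points that lie in $[0,3]$, the two endpoints, and one point in each open interval between them. Each product changes status at most once, so after sorting, all numerators and denominators can be maintained in $O(nm)$ operations in total. By Lemma~\ref{lem:half}, the algorithm is strongly polynomial.

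\subsubsection*{Step II: a distribution of the cutoff.}
For the analysis only, let $\theta$ be random:
\begin{equation}\label{eq:dist}
\theta=\begin{cases}
0&\text{with probability }3/8,\\
3&\text{with probability }3/8,\\
\text{uniform on }[\frac34,\frac94]&\text{with probability }1/4.
\end{cases}
\end{equation}
The continuous part has density $\frac16$. We need two properties of this distribution.

\begin{lemma}\label{lem:dist}
\begin{enumerate}[label=(\alph*)]
\item If $0\le p\le r$, then $\PP(\theta\le p)\,(r-3)\ge\frac38(r-4)$.
\item If $p,q\ge0$ and $r=p+q$, then $\PP(3-q\le\theta\le p)\,(r-3)\ge\frac38(r-4)^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $r\ge3$, the claim follows from $\PP(\theta\le p)\ge\PP(\theta=0)=\frac38$. If $r<3$, then $\PP(\theta\le p)\le\PP(\theta\le r)\le\frac38+\frac r6$. Since $r(3-r)\le\frac94$, we get
\[
\PP(\theta\le p)\,(r-3)\ \ge\ \tfrac38(r-3)-\tfrac16\,r(3-r)\ \ge\ \tfrac38(r-3)-\tfrac38 .
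\]

(b) Let $J=[3-q,p]$, $P=\PP(\theta\in J)$ and $L=r-3$. If $L<0$, then $J$ is empty and both sides vanish. Otherwise $J$ has length $L$ and $PL\ge0$, so it remains to show that $PL\ge\frac38(L-1)$.

If $q\ge3$, then $0\in J$, and if $p\geq3$, then $3\in J$. In both cases $P\ge\frac38$ and we are done. So assume $J\subseteq(0,3)$, which implies $L<3$. If $J$ contains $[\frac34,\frac94]$, then $PL=L/4\ge\frac38(L-1)$. If not, $J$ is disjoint from one of the intervals $(0,\frac34)$ and $(\frac94,3)$. Its intersection with $[\frac34,\frac94]$ then has length at least $L-\frac34$, and
\[
PL-\tfrac38(L-1)\ \ge\ \tfrac16\bigl(L-\tfrac34\bigr)L-\tfrac38(L-1)=\tfrac16\bigl(L-\tfrac32\bigr)^2\ \ge\ 0.\qedhere
\]
\end{proof}

\subsubsection*{Step III: comparison with the LP.}
Let $P_{ij}$ be the probability that $(A_\theta,B_\theta)$ offers option $(i,j)$.

\begin{lemma}\label{lem:option}
For every $(i,j)\in\N_+\times\M_+$,
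\begin{equation}\label{eq:option}
P_{ij}\,(r_{ij}-3)\ \ge\ \tfrac34\,z_{ij}\,(r_{ij}-4).
\end{equation}
\end{lemma}

\begin{proof}
Recall that $x_0=y_0=1$. There are four cases.
\begin{enumerate}[label=(\roman*)]
\item If $x_i=0$ or $y_j=0$, then $P_{ij}=z_{ij}=0$.
\item If $x_i=y_j=1$, then $P_{ij}=z_{ij}=1$, and \eqref{eq:option} reduces to $r_{ij}\ge0$.
\item If $x_i=\frac12$ and $y_j=1$, then $z_{ij}=\frac12$ by \eqref{eq:mccormick}, and $P_{ij}=\PP(\theta\le p_i)$. Since $r_{ij}\ge p_i$, Lemma~\ref{lem:dist}(a) applies. The case $x_i=1$, $y_j=\frac12$ is symmetric, because $3-\theta$ has the same distribution as $\theta$.
\item If $x_i=y_j=\frac12$, then $z_{ij}\le\frac12$, so the right side of \eqref{eq:option} is at most $\frac38(r_{ij}-4)^+$. Also $P_{ij}=\PP(3-q_j\le\theta\le p_i)$, so Lemma~\ref{lem:dist}(b) applies.\qedhere
\end{enumerate}
\end{proof}

\begin{theorem}\label{thm:alg}
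Algorithm~\ref{alg:main} is deterministic, runs in strongly polynomial time, and returns an assortment with revenue at least $\frac34r^*\ge\frac34\pi^*$.
\end{theorem}

\begin{proof}
Multiply \eqref{eq:option} by $u_{ij}$ and sum over all options. Since $R(z)=4$,
\[
\EE\,F_3(A_\theta,B_\theta)=\sum_{i,j}u_{ij}P_{ij}(r_{ij}-3)\ \ge\ \frac34\sum_{i,j}u_{ij}z_{ij}(r_{ij}-4)=0 .
\]
Hence $F_3(A_\theta,B_\theta)\ge0$ for some $\theta\in[0,3]$. By \eqref{eq:surplus}, this assortment earns at least $3=\frac34r^*$, and the algorithm evaluates it.
\end{proof}

Together with Lemma~\ref{lem:instances}, this determines the integrality gap.

\begin{corollary}
$\Gap=\frac34$.
\end{corollary}

\subsection{From Integrality Gaps to Hardness}\label{subsec:transfer}
Call an instance a \emph{replication} of $\I$ if each of its products is a copy of a product of $\I$ in the same category, and each option has the price of the corresponding option of $\I$. Its weights are unrestricted. A replication of an instance of the base model is again such an instance, and it uses no new prices.

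\begin{theorem}\label{thm:transfer}
Suppose that $\IS(c)$ holds. Fix an instance $\I$ with arbitrary option prices $r_{ij}\ge0$, where $r_{00}=0$, and fix a half-integral $z\in\Z$. If $\alpha\in(0,1]$ satisfies $\pi^*_\I<\alpha R(z^c)$, then it is NP-hard to approximate problem \eqref{prob:IP} within $\alpha$ on replications of $\I$.
\end{theorem}

The proof is in Appendix~\ref{app:transfer}.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Take $k=1$ and $c=\frac12$ in Lemma~\ref{lem:instances}. For large $H$, the instance $\I_{1,H}$ has prices in $\{0,1,H\}$ and satisfies $\pi^*<(\frac34+\varepsilon)R(z)$. Apply Fact~\ref{fact:IS} and Theorem~\ref{thm:transfer}.
\end{proof}

\begin{remark}\label{rem:2to2}
Without the 2026 preprints, Theorem~\ref{thm:hard} still holds under the Unique Games Conjecture, by \citet{khot2008}. Moreover, the proof of the 2-to-2 Games Theorem establishes $\IS(1-1/\sqrt2)$ unconditionally \citep{kms2017,dkkms2018,kms2023}. With this $c$ and $k=4$, Lemma~\ref{lem:instances} and Theorem~\ref{thm:transfer} show that every ratio above $(18+\sqrt2)/22\approx0.8825$ is NP-hard.
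\end{remark}

\section{Extensions}\label{sec:ext}
We now vary the price structure. We first restrict the prices of the base model, and then relax additivity in two stages.

\subsection{Restricted price menus}\label{subsec:menu}
The instances behind Theorem~\ref{thm:hard} contain both free and very expensive products. One may hope that the LP can be beaten when prices are more moderate, for example when they lie in a fixed interval. This is not the case. For nonempty sets $\mathcal P,\mathcal Q$ of nonnegative rationals, let $\Gap(\mathcal P,\mathcal Q)$ be the integrality gap over the instances with $p_i\in\mathcal P$ for all $i\in\N$ and $q_j\in\mathcal Q$ for all $j\in\M$. We assume that some allowed price is positive.

\begin{theorem}\label{thm:menu}
Let $\gamma=\Gap(\mathcal P,\mathcal Q)$. On instances with prices in $\mathcal P$ and $\mathcal Q$, every fixed ratio $\alpha<\gamma$ can be achieved in polynomial time, and every ratio $\alpha\in(\gamma,1]$ is NP-hard to achieve.
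\end{theorem}

\begin{proof}
If $\alpha>\gamma$, some instance of the class has $\pi^*<\alpha r^*$, and its replications stay in the class. Hardness follows from Lemma~\ref{lem:half}, Fact~\ref{fact:IS} and Theorem~\ref{thm:transfer}.

For $\alpha<\gamma$ we use the grouping scheme in Theorem~6 of \citet{chen2022}, and check that it respects the menus. Fix a rational $\varepsilon>0$ with $2\varepsilon\le\gamma-\alpha$, and let $z$ be a half-integral optimal solution. Call a product \emph{expensive} if its price is at least $r^*$. Raise the value of each expensive product to $1$, and raise its bundle entries as \eqref{eq:mccormick} then dictates. Only entries with $r_{ij}\geq r^*$ increase, so $\sum u_{ij}(r_{ij}-r^*)z_{ij}\ge0$ still holds.

Group the other products by category, by value, and by the interval $[l\varepsilon r^*,(l+1)\varepsilon r^*)$, $l=0,1,\dots$, that contains their price. There are $O(1/\varepsilon)$ groups. Raise each price to the highest price in its group, and let $r'_{ij}$ be the new option prices. Whenever $x_i=y_j=\frac12$, reset $z_{ij}$ to $\frac12$ if $r'_{ij}\ge r^*$ and to $0$ otherwise. Then $z\in\Z$ and $\sum u_{ij}(r'_{ij}-r^*)z_{ij}\ge0$. Products in one group now have identical prices and identical entries of $z$.

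Merge each group into one product by adding up the weights. The merged instance has prices in $\mathcal P$ and $\mathcal Q$, and its LP value is at least $r^*$. So it has an assortment with revenue at least $\gamma r^*$. Adding all expensive products preserves this bound, because every new option has price at least $r^*\ge\gamma r^*$. Restoring the original prices costs at most $2\varepsilon r^*$. Hence one of the $2^{O(1/\varepsilon)}$ assortments formed by the expensive products and a union of groups earns at least $\alpha r^*$, and we can try them all.
\end{proof}

\subsection{General stand-alone prices}\label{subsec:standalone}
Suppose that bundles still have prices $r_{ij}=p_i+q_j$ with $p_i,q_j\ge0$, but a product bought alone has its own price $r_{i0}\ge0$ or $r_{0j}\ge0$. We say that bundles are \emph{discounted} if $r_{i0}\ge p_i$ and $r_{0j}\ge q_j$ for all products. This covers a percentage discount $r_{ij}=\kappa(r_{i0}+r_{0j})$ with $0\le\kappa\le1$. It also covers a fixed discount $r_{ij}=r_{i0}+r_{0j}-d$ with $0\le d\le\min_{i\in\N}r_{i0}+\min_{j\in\M}r_{0j}$. For such discounts, \citet{chen2022} give a guarantee in terms of an integrality gap that they do not evaluate.

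\begin{theorem}\label{thm:standalone}
\begin{enumerate}[label=(\alph*)]
\item If bundles are discounted, Algorithm~\ref{alg:main} is a $\frac34$-approximation algorithm.
\item With arbitrary stand-alone prices, there is a strongly polynomial $\frac23$-approximation algorithm.
\end{enumerate}
For each of the two classes, the stated ratio equals the integrality gap of \eqref{prob:LP}, and every larger constant ratio is NP-hard to achieve.
\end{theorem}

\begin{proof}
(a) In Lemma~\ref{lem:option}, case (iv) involves only bundles. Cases (ii) and (iii) use only $r_{ij}\ge\max\{p_i,q_j\}$, which still holds. So the proof of Theorem~\ref{thm:alg} applies unchanged. The class contains the base model, which gives the gap and the hardness.

(b) Let $z$ be a half-integral optimal solution, and rescale so that $r^*=3$. We build five assortments, numbered $1$ to $5$. Products of value $1$ belong to all of them, and products of value $0$ to none. A product of value $\frac12$ belongs to those listed below, according to its price $p_i$ or $q_j$.
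\begin{center}
\begin{tabular}{l|ccc}
\hline
 & low: $[0,1)$ & medium: $[1,2)$ & high: $[2,\infty)$\\ \hline
category 1 & $\{1,2\}$ & $\{1,2,3\}$ & $\{1,4,5\}$\\
category 2 & $\{4,5\}$ & $\{3,4,5\}$ & $\{1,2,5\}$\\ \hline
\end{tabular}
\end{center}
Let $P_{ij}$ be the fraction of the five assortments that offer $(i,j)$, and write $r=r_{ij}$. We claim that
\begin{equation}\label{eq:twothirds}
P_{ij}(r-2)\ge\tfrac45z_{ij}(r-3).
\end{equation}
If $x_i=0$ or $y_j=0$, both sides vanish. If $x_i=y_j=1$, the claim reduces to $r+2\ge0$. If one value is $\frac12$ and the other is $1$, then $z_{ij}=\frac12$ and $P_{ij}\in\{\frac25,\frac35\}$. Both $\frac25(r-2)$ and $\frac35(r-2)$ are at least $\frac25(r-3)$, since $r\ge0$. If $x_i=y_j=\frac12$, the right side is at most $\frac25(r-3)^+$, and the table leaves three possibilities:
\begin{itemize}
\item At least one product is high. Then $P_{ij}=\frac25$ and $r\ge2$.
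\item Both products are medium. Then $P_{ij}=\frac15$ and $2\le r<4$.
\item One product is low and the other is not high. Then $P_{ij}=0$ and $r<3$.
\end{itemize}
In each of them $P_{ij}(r-2)\geq\frac25(r-3)^+$, which proves \eqref{eq:twothirds}. Summing with weights $u_{ij}$ shows that the average of $F_2$ over the five assortments is nonnegative. So the best of them earns at least $2=\frac23r^*$.

For the upper bound, let $H\geq3$. Take products $a,h$ in category 1 and $a',h'$ in category 2, with $p_a=q_{a'}=0$, $p_h=q_{h'}=H$, and all stand-alone prices zero. Apart from $u_{00}$, the nonzero weights are
\[
u_{ah'}=u_{ha'}=1,\qquad u_{hh'}=\tfrac12,\qquad u_{h0}=u_{0h'}=H,\qquad u_{aa'}=H^2 .
\]
Each of the first three options adds $H$ to the numerator of \eqref{prob:IP}. An assortment that contains both $a$ and $a'$ earns at most $3/H\le1$. Any other assortment omits, say, $a$. If it contains $l$ of the products $h,h'$, its numerator is at most $lH$ and its denominator exceeds $lH$. Hence $\pi^*\le1$. Now let $z_{00}=1$ and $z_{aa'}=0$, and let all other entries be $\frac12$. Then $z\in\Z$ and $R(z)=\frac{3H/2}{H+9/4}\to\frac32$. So the integrality gap is $\frac23$, and hardness follows from Fact~\ref{fact:IS} and Theorem~\ref{thm:transfer}.
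\end{proof}

\subsection{General bundle prices and three categories}
In the two-category model with general bundle prices, the $r_{ij}\geq0$ are arbitrary, with $r_{00}=0$. In the three-category model, options are triples and prices are additive. For both models, \citet{chen2022} rule out constant ratios under the Exponential Time Hypothesis. Placing heavy bundles on the edges of a graph gives a stronger conclusion from $\mathrm P\neq\mathrm{NP}$ alone. The bound has the same form as the one of \citet{he2026} for arbitrary families of bundles.

\begin{theorem}\label{thm:general}
For every $\varepsilon\in(0,1)$, both models are NP-hard to approximate within $n^{-(1-\varepsilon)}$, where $n$ is the size of the largest category. In the three-category model this holds even if the third category has one product.
\end{theorem}

\begin{proof}
Let $G=(V,E)$ have $n$ vertices and independence number $s\geq1$, and let $\N=\M=V$. Give bundle $(v,v)$ price $n$ and weight $1/n$. For adjacent $v,w$, give bundle $(v,w)$ price $0$ and weight $n$. All other purchase options have weight zero. An assortment that offers a bundle of weight $n$ earns less than $1$. For any other assortment $(A,B)$, the set $T=A\cap B$ is independent and the revenue is $|T|/(1+|T|/n)$. Every independent set $T$ arises in this way from $A=B=T$. Hence $s/2\le\pi^*\le s$.

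For every $\varepsilon'>0$, it is NP-hard to approximate $s$ within a factor $n^{1-\varepsilon'}$ \citep{hastad1999,zuckerman2007}. Taking $\varepsilon'<\varepsilon$ absorbs the factor $2$ and proves the first claim.

For three categories, let the first two consist of free products indexed by $V$, and let the third contain one product of price $n$. Put $u_{v,v,1}=1/n$ for each $v$, and $u_{v,w,0}=n$ for adjacent $v,w$. If the third product is offered, the revenues are the same as above. Otherwise they are zero.
\end{proof}

\section{Concluding remarks}
The best polynomial-time approximation ratio for the base model is $3/4$, unless $\mathrm P=\mathrm{NP}$. It is attained by solving the LP with minimum cuts and sliding one price cutoff. Stronger relaxations that are solvable in polynomial time cannot improve this constant, and the same holds for every fixed menu of prices.

Two quantitative questions remain. Theorem~\ref{thm:menu} identifies the optimal ratio for prices in an interval $[1,\rho]$ with an integrality gap, but we do not have a formula for it as a function of $\rho$. Likewise, we do not know how the ratio moves from $2/3$ to $3/4$ when each stand-alone price must be at least a given fraction of the product's price inside a bundle.

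\appendix
\section{Proof of Theorem~\ref{thm:transfer}}\label{app:transfer}
Delete from $\I$ all products of value $0$. This does not increase $\pi^*_\I$ and does not change $R(z^c)$. Choose rationals $t,t'$ with
\[
\pi^*_\I<t<\alpha t'\le t'<R(z^c),
\]
and let $\eta=t-\pi^*_\I>0$. Define the \emph{support} and the set of \emph{conflicts} by
\[
S=\{(i,j):z_{ij}>0\},\qquad C=\{(i,j):z_{ij}=0,\ r_{ij}<t\}.
\]
All values now lie in $\{\frac12,1\}$. By \eqref{eq:mccormick}, every option outside $S$ is therefore a bundle with $x_i=y_j=\frac12$. Also, $z_{ij}=1$ if and only if $x_i=y_j=1$. Let $\Lambda=\sum_{(i,j)\in S}u_{ij}r_{ij}$, and fix a positive integer $W$ with $W(t-r_{ij})>\Lambda$ for all $(i,j)\in C$.

\paragraph{Choice of $\delta$.}
The function $\phi(s)=\sum_{i,j}u_{ij}z^s_{ij}(r_{ij}-t')$ is affine in $s$. Its value at $0$ is the surplus $F_{t'}$ of the assortment of all products of value $1$, so $\phi(0)<0$. Since $R(z^c)>t'$, we have $\phi(c)>0$. Thus $\phi$ is increasing, and we can fix $\delta\in(0,c/2)$ such that
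\begin{equation}\label{eq:delta}
\phi(s)>0\ \text{ for all }s\in[c-\delta,1],\qquad\text{and}\qquad |C|\,\delta\,(\Lambda+\eta)<\eta .
\end{equation}
All quantities so far are constants.

\paragraph{Construction.}
Given a graph $G=(V,E)$ with $\nu$ vertices, we build a replication $\I_G$. It has a copy $i^v$ of each $i\in\N$ and a copy $j^v$ of each $j\in\M$ for every $v\in V$. We put $0^v=0$. The no-purchase option has weight $1$, and the other weights are as follows.
\begin{itemize}
\item For $(i,j)\in S\setminus\{(0,0)\}$ and $v\in V$, option $(i^v,j^v)$ has weight $u_{ij}/\nu$.
\item For $(i,j)\in C$ and each ordered pair $(v,w)$ of adjacent vertices, bundle $(i^v,j^w)$ has weight $W$. We call these bundles \emph{heavy}.
\item All remaining options have weight $0$.
\end{itemize}
The construction takes polynomial time.

\paragraph{Large independent set.}
Suppose that $G$ has an independent set $T$ of density $s\ge c-\delta$. Offer all copies of the products of value $1$, and the copies at vertices of $T$ of the products of value $\frac12$. A heavy bundle consists of copies of two products of value $\frac12$ at adjacent vertices, so none is offered. For $(i,j)\in S$, option $(i^v,j^v)$ is offered for all $v$ if $z_{ij}=1$, and exactly for $v\in T$ if $z_{ij}=\frac12$. The surplus $F_{t'}$ of this assortment is therefore $\phi(s)$, which is positive by \eqref{eq:delta}. Hence $\pi^*_{\I_G}>t'$.

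\paragraph{Small independent sets.}
Suppose that every independent set of $G$ has density at most $\delta$, and let $(A,B)$ be any assortment of $\I_G$. For each vertex $v$, it induces an assortment of $\I$, namely $A^v=\{i:i^v\in A\}$ and $B^v=\{j:j^v\in B\}$. Put
\[
f_v=\sum_{(i,j)\in S\cap(A^v_+\times B^v_+)}u_{ij}(r_{ij}-t)\ \le\ \Lambda .
\]
Every $f_v$ contains the no-purchase term $-t$. So the surplus in $\I_G$ is
\[
F_t(A,B)=\frac1\nu\sum_{v\in V}f_v\ -\sum_{\text{offered heavy }(i^v,j^w)}W\,(t-r_{ij}).
\]
If a heavy bundle is offered, then $F_t(A,B)<0$ by the choice of $W$. Assume that none is offered.

For each conflict $(i,j)\in C$, the set $T_{ij}=\{v:i\in A^v,\ j\in B^v\}$ is independent. Indeed, if $v,w\in T_{ij}$ were adjacent, the heavy bundle $(i^v,j^w)$ would be offered. So the union of the sets $T_{ij}$ has density at most $|C|\delta$.

Let $v$ be a vertex outside this union. Then $(A^v,B^v)$ offers no conflict, so each of its options outside $S$ has price at least $t$. Adding these options to the sum $f_v$ cannot decrease it. Writing $F^\I_t$ for the surplus in $\I$, and using \eqref{eq:surplus} with $D\ge1$, we obtain
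\[
f_v\le F^{\I}_t(A^v,B^v)\le-\eta .
\]
Averaging over all vertices and applying \eqref{eq:delta},
\[
F_t(A,B)\le-\eta+|C|\,\delta\,(\Lambda+\eta)<0 .
\]
Hence $\pi^*_{\I_G}<t$.

\paragraph{Conclusion.}
An $\alpha$-approximation algorithm earns more than $\alpha t'>t$ on $\I_G$ in the first case, and less than $t$ in the second. It thus distinguishes the two cases, which is NP-hard by $\IS(c)$.\qed

\section{Proof of Lemma~\ref{lem:half}}\label{app:cut}
We use the doubling construction from roof duality \citep{hammer1984}. Fix $t$, put $d_{ij}=u_{ij}(r_{ij}-t)$, and let $\Phi(t)=\max_{z\in\Z}\sum_{i,j}d_{ij}z_{ij}$. For binary vectors $X,X'\in\{0,1\}^{\N_+}$ and $Y,Y'\in\{0,1\}^{\M_+}$ whose coordinates of index $0$ equal $1$, define
\begin{equation}\label{eq:double}
z_{ij}=\begin{cases}
\frac12(X_iY_j+X'_iY'_j)&\text{if }d_{ij}\ge0,\\[2pt]
\frac12(X_iY'_j+X'_iY_j)&\text{if }d_{ij}<0.
\end{cases}
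\end{equation}
Then $x_i=\frac12(X_i+X_i')$ and $y_j=\frac12(Y_j+Y_j')$. Each triple $(x_i,y_j,z_{ij})$ is the average of two binary triples of the form $(a,b,ab)$. So $z$ is a half-integral point of $\Z$.

Conversely, take $\bar z\in\Z$ and let $\tau$ be uniform on $(0,1)$. Let $X_i$, $X'_i$, $Y_j$ and $Y'_j$ be the indicators of $\bar x_i>\tau$, $\bar x_i>1-\tau$, $\bar y_j>\tau$ and $\bar y_j>1-\tau$, respectively. The expectation of \eqref{eq:double} is $\min\{\bar x_i,\bar y_j\}$ if $d_{ij}\ge0$, and $(\bar x_i+\bar y_j-1)^+$ otherwise. By \eqref{eq:mccormick}, $\EE\sum d_{ij}z_{ij}\ge\sum d_{ij}\bar z_{ij}$. Therefore $\Phi(t)$ is attained at a point of the form \eqref{eq:double}. Since $\Phi(r^*)=0$, taking $t=r^*$ gives a half-integral optimal solution of \eqref{prob:LP}.

In the variables $X$, $Y$, $1-X'$ and $1-Y'$, the objective $\sum d_{ij}z_{ij}$ is a quadratic polynomial whose quadratic coefficients are all nonnegative. Such a polynomial is maximized over binary vectors by one minimum cut computation \citep{picard1975}, here in a network with $2(n+m)+2$ nodes.

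To find $r^*$, use Newton's method. Start at $t=0$, compute a maximizer $z$ for $\Phi(t)$ as above, stop if $\Phi(t)=0$, and otherwise repeat with $t=R(z)$. For a ratio of two linear functions with positive denominator, maximized over any subset of $\{0,1\}^\ell$, the number of iterations is bounded by a polynomial in $\ell$ \citep{radzik1992}. A half-integral array is the average of two binary arrays, so this applies with $\ell=2(n+1)(m+1)$. Every iterate is the value of $R$ at a half-integral point and thus has polynomial bit length. The method is therefore strongly polynomial.\qed

\end{document}
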